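\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}

\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\loc}{\mathrm{loc}}

\title{A short proof of stable ergodicity for chain-hyperbolic diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Obata proved that a conservative chain-hyperbolic diffeomorphism whose dominated splitting is hyperbolic on average is stably Bernoulli. We give a simpler proof. It needs no hyperbolic times, no ergodic homoclinic classes and no dense set of periodic points with large invariant manifolds. A single Hopf argument, combined with the connectedness of the manifold, gives the ergodicity of all powers at once. The same proof removes the uniformly expanded bundle from Obata's second criterion.
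\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $M$ be a closed connected Riemannian manifold, $\omega$ a volume form and $m$ the associated probability measure. The $C^r$-diffeomorphisms preserving $\omega$ are called \emph{conservative} and form the space $\Diff^r_\omega(M)$. Such a map is \emph{ergodic} when the Birkhoff averages of each continuous function are constant almost everywhere. It has the stronger \emph{Bernoulli} property when it is isomorphic, as a measure-preserving system, to a Bernoulli shift.

\begin{definition}
We call $f\in\Diff^2_\omega(M)$ \emph{stably ergodic} (\emph{stably Bernoulli}) when all elements of $\Diff^2_\omega(M)$ sufficiently $C^1$-close to $f$ are ergodic (Bernoulli).
\end{definition}

The first examples were the Anosov diffeomorphisms \cite{Ano}, treated by the method of Hopf \cite{Hopf}. Most later ones are partially hyperbolic, see \cite{GPS,BDP,BW}. Tahzibi \cite{Ta} showed, using a construction of Bonatti and Viana \cite{BV}, that stable ergodicity also occurs with no uniformly hyperbolic subbundle. His examples still have a \emph{dominated splitting}: a $Df$-invariant decomposition $TM=E\oplus F$ into non-trivial bundles such that, for some $N\geq1$ and all $x$,
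\begin{equation}\label{eq.dom}
\|Df^N|_{E(x)}\|\cdot\|Df^{-N}|_{F(f^N(x))}\|<\tfrac12 .
\end{equation}

Obata \cite{Ob} found a general criterion covering these examples. It is based on \emph{chain-hyperbolicity}, a topological form of hyperbolicity from \cite{Cr,CP} that we recall in definition \ref{def.chain}. Our purpose is to give a simpler proof of this criterion.

\begin{theorema}[Obata]
Let $f\in\Diff^1_\omega(M)$ be chain-hyperbolic for a dominated splitting $TM=E\oplus F$. Assume that for some $\ell\geq1$,
\begin{equation}\label{eq.hyp}
\int_M\log\|Df^\ell|_E\|\,dm<0\quad\text{and}\quad\int_M\log\|Df^{-\ell}|_F\|\,dm<0 .
\end{equation}
Then $f$ has a $C^1$-neighborhood $\U$ such that every $g\in\U\cap\Diff^2_\omega(M)$ is Bernoulli, hence stably Bernoulli.
\end{theorema}

Theorem A of \cite{Ob} is the case $\ell=1$. With a few more lines, our proof also gives the next statement. When $F$ is uniformly expanded it is theorem B of \cite{Ob}, which is proved there by an additional argument.

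\begin{theoremb}
Let $f\in\Diff^2_\omega(M)$ be chain-hyperbolic for a dominated splitting $TM=E\oplus F$. Assume that the Lyapunov exponents along $E$ are all negative on some set of positive measure, and that those along $F$ are all positive on some set of positive measure. Then $f$ is stably Bernoulli.
\end{theoremb}

The original proof of theorem A imports three results. The first is the uniform size of Pesin manifolds at hyperbolic times \cite[Lemma 2]{BDP}. The second is the density of periodic points whose two invariant manifolds are both large \cite[Lemma 3.2]{CP}. The third is the theorem on ergodic homoclinic classes \cite[Theorem A]{HHTU}, on which the later criteria in \cite{NR,NOR} also rely. The following observations make all three unnecessary.
\begin{itemize}
\item It suffices that a disc in a Pesin manifold becomes large \emph{once}. While the disc is small it grows at the rate given by the derivative at its center, so it cannot stay small (lemma \ref{lem.growth}).
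\item No new periodic points have to be constructed. The stable manifold of the periodic orbit given in the definition is already dense, and by trapping it contains the plaque at each of its points (lemma \ref{lem.plaque}).
\item Connectedness can be applied directly to the Birkhoff averages of an arbitrary power of $g$. This proves ergodicity and aperiodicity together, with no need to show that powers of $f$ are chain-hyperbolic.
\end{itemize}
What we quote is classical and also underlies the original proof: the persistence of dominated splittings, the theory of a hyperbolic periodic point, the ergodic theorems, and Pesin's theorems \ref{thm.pesin} and \ref{thm.bernoulli}.

Several ideas come from earlier work. From \cite{Ob} we keep the two sets of points produced by domination (see also \cite[Section 2]{HHTU}) and the use of finitely many pieces of invariant manifolds to pass from $f$ to $g$. Lemma \ref{lem.plaque} isolates the mechanism behind \cite[Lemma 3.2]{CP}, and lemma \ref{lem.growth} is a weak form of the growth of discs in \cite{ABV}. Lemma \ref{lem.hopf} is the usual Hopf argument for Pesin manifolds, as in \cite{Pe,HHTU}. Connectedness is used in \cite{Ob} to relate periodic points. Andersson \cite{And} stressed that the size of global Pesin manifolds matters more than that of local ones, and deduced ergodicity from the existence of one component on which both are large.

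\section{Preliminaries}

\subsection{Dominated splittings and chain-hyperbolicity}

A dominated splitting is continuous, and every $g$ that is $C^1$-close to $f$ has a dominated splitting $E_g\oplus F_g$ uniformly close to $E\oplus F$ \cite[Appendix B]{BDV}. A \emph{disc} is a $C^1$-embedded closed ball. A disc \emph{in} an immersed manifold is understood to be embedded in that manifold.

Let $p$ be a hyperbolic periodic point of period $\pi$, with orbit $O(p)$. We use two standard facts, and their analogues for $f^{-1}$ \cite[Chapter 2]{PdM}.
\begin{itemize}
\item \emph{Stable manifold theorem.} A point whose forward $f^\pi$-orbit stays close to $p$ lies in the local stable manifold of $p$. Compact parts of $W^s(p)$ vary continuously with the diffeomorphism, in the $C^1$-topology.
\item \emph{Inclination lemma.} Let $D$ and $\Delta$ be discs of dimension $\dim W^u(p)$, with $\Delta$ in $W^u(p)$. If the interior of $D$ meets $W^s(p)$ transversally, then there are discs $\Delta_n\subset f^{n\pi}(D)$ that converge to $\Delta$ in the $C^1$-topology.
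\end{itemize}
Two hyperbolic periodic points are \emph{homoclinically related} when the stable manifold of each orbit has a transverse intersection with the unstable manifold of the other. This is an equivalence relation, and it preserves the stable dimension. The closure of the class of $p$ is the \emph{homoclinic class} $H(p)$. If $q$ is related to $p$, the inclination lemma shows that $W^s(O(q))$ accumulates on every point of $H(p)$, and that each disc of full dimension in $W^s(O(q))$ is a $C^1$-limit of discs in $W^s(O(p))$.

A \emph{plaque family} tangent to $E$ is a continuous family of $C^1$-embeddings $\W_x:E(x)\to M$, $x\in M$, sending $0$ to $x$ and tangent there to $E(x)$. We identify $\W_x$ with its image. As in \cite{CP}, continuity refers to whole plaques, so that their closures vary continuously in the Hausdorff distance. The family is \emph{trapped} by $f$ when $f(\overline{\W_x})\subset\W_{f(x)}$ for all $x$.

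\begin{definition}\label{def.chain}
A diffeomorphism $f$ is \emph{chain-hyperbolic} for the dominated splitting $E\oplus F$ when:
\begin{enumerate}
\item $M=H(p)$ for some hyperbolic periodic point $p$;
\item $f$ traps a plaque family $\W^E$ tangent to $E$, and $f^{-1}$ traps a plaque family $\W^F$ tangent to $F$;
\item $\W^E_{q_s}\subset W^s(q_s)$ and $\W^F_{q_u}\subset W^u(q_u)$ for some hyperbolic periodic points $q_s,q_u$ homoclinically related to $p$.
\end{enumerate}
\end{definition}

The last condition gives $\dim W^s(p)\geq\dim E$ and $\dim W^u(p)\geq\dim F$, so both are equalities. By domination, $E$ and $F$ are then the stable and unstable spaces along the orbits of $p$, $q_s$ and $q_u$.

\begin{lemma}\label{lem.plaque}
If $x\in W^s(O(q_s))$, then $\W^E_x$ is a submanifold of $W^s(O(q_s))$. The same holds for $\W^F$ and $W^u(O(q_u))$.
\end{lemma}

\begin{proof}
Write $q=q_s$ and let $\pi$ be its period. By trapping we may replace $x$ by a forward iterate and assume $x\in W^s(q)$. Let
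\[
L=\bigcap_{k\geq0}\ \overline{\bigcup_{n\geq k}f^{n\pi}(\W^E_x)} .
\]
This set is compact and $f^\pi(L)=L$. Since $f^{n\pi}(\W^E_x)$ lies in the plaque at $f^{n\pi}(x)$ and $f^{n\pi}(x)\to q$, we have $L\subset\overline{\W^E_q}$. Hence $L=f^\pi(L)\subset\W^E_q$.

For the restriction of $f^\pi$ to the manifold $\W^E_q$, the point $q$ is a sink. It attracts every point of $\W^E_q$, so it attracts compact subsets uniformly. Thus $L=\{q\}$, that is, $f^{n\pi}(\W^E_x)$ converges uniformly to $q$. For large $n$ it is therefore contained in the local stable manifold of $q$.
\end{proof}

\subsection{Pesin's theory and the Hopf argument}

For $g\in\Diff^2_\omega(M)$, let $W^s(x)$ be the set of points $y$ such that $d(g^n(x),g^n(y))\to0$ exponentially fast as $n\to+\infty$. Define $W^u(x)$ in the same way with $g^{-1}$. These sets do not change when $g$ is replaced by a positive power. The next theorem, in which zero exponents are allowed, collects the stable manifold and absolute continuity theorems.

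\begin{theorem}[{\cite{Pe,PS}, see also \cite[Chapters 7 and 8]{BP}}]\label{thm.pesin}
Let $g\in\Diff^2_\omega(M)$. The following statements hold, as do their unstable analogues.
\begin{enumerate}[label=\upshape(P\arabic*)]
\item For almost every $x$, the set $W^s(x)$ is an injectively immersed $C^1$-manifold. Its tangent space at $x$ consists of the vectors that decay exponentially under $Dg^n$.
\item If $m(Z)=0$, then $Z\cap W^s(x)$ is Lebesgue-null in $W^s(x)$ for almost every $x$.
\item Almost all of $M$ is covered by countably many compact sets $K$, called blocks. Each carries a $C^1$-continuous family of discs $W^s_\loc(x)$, $x\in K$, which are neighborhoods of $x$ in $W^s(x)$. For almost every $x\in K$ and every $z\in W^s(x)$, the point $g^n(z)$ is interior to $W^s_\loc(g^n(x))$ for all large $n$ with $g^n(x)\in K$.
\item Let $V$ be a compact subset of a block, and let $T,T'$ be discs that meet each $W^s_\loc(x)$, $x\in V$, transversally in a single interior point. If $\bigcup_{x\in V}W^s_\loc(x)$ meets $T'$ in a set of positive Lebesgue measure, then it also meets $T$ in such a set.
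\end{enumerate}
\end{theorem}

\begin{lemma}[Hopf argument]\label{lem.hopf}
Let $g\in\Diff^2_\omega(M)$ and let $\phi^+$ be the forward Birkhoff average of a continuous function $\phi$. There is a set $\Omega$ of full measure such that $\phi^+(x)=\phi^+(y)$ whenever $x,y\in\Omega$ and $W^s(x)$ has a transverse intersection with $W^u(y)$.
\end{lemma}

\begin{proof}
The function $\phi^+$ is constant on stable manifolds, the backward average $\phi^-$ is constant on unstable ones, and $\phi^+=\phi^-$ almost everywhere. By (P2), almost every $y$ satisfies $\phi^+=\phi^+(y)$ Lebesgue-almost everywhere on $W^u(y)$. By Lusin's theorem we can replace the blocks by countably many compact subsets $K$, still covering almost all of $M$, such that $\phi^+|_K$ is continuous and $K$ is the support of $m|_K$. Let $\Omega$ be an invariant set of full measure whose points have these almost sure properties, satisfy (P1) and (P3), and return infinitely often to some $K$.

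Let $x,y\in\Omega$ and let $z$ be a transverse intersection of $W^s(x)$ and $W^u(y)$. After iterating, we may assume by (P3) that $x\in K$ and that $z$ is interior to $W^s_\loc(x)$. Foliate a neighborhood of $z$ in $W^u(y)$ by parallel discs, each meeting $W^s_\loc(x)$ transversally in one point. By Fubini's theorem, $\phi^+=\phi^+(y)$ almost everywhere on one of them, say $T$.

Foliate a neighborhood of $x$ in $M$ in the same way, and let $V$ be a small compact neighborhood of $x$ in $K$. Since $m(V)>0$, some leaf $T'$ meets $V$ in a set of positive Lebesgue measure. By (P4), the local stable manifolds of $V$ cover a set of positive measure in $T$. Hence $\phi^+(x')=\phi^+(y)$ for some $x'\in V$. Shrinking $V$ to $x$ and using the continuity of $\phi^+|_K$, we get $\phi^+(x)=\phi^+(y)$.
\end{proof}

\begin{theorem}[{\cite[Theorem 8.1]{Pe}}]\label{thm.bernoulli}
Let $g\in\Diff^2_\omega(M)$ be ergodic with non-zero Lyapunov exponents. Then $M$ splits, modulo a null set, into $k\geq1$ sets permuted cyclically by $g$, on each of which $g^k$ is Bernoulli. In particular, $g$ is Bernoulli if all its positive powers are ergodic.
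\end{theorem}

\section{Proof of theorem A}\label{sec.A}

Fix a multiple $N$ of $\ell$ for which \eqref{eq.dom} holds. For a small $\delta>0$, the continuous functions
\[
a(x)=\log\|Df^N|_{E(x)}\|+\delta,\qquad b(x)=\log\|Df^{-N}|_{F(x)}\|+\delta
\]
satisfy $a+b\circ f^N<0$. By \eqref{eq.hyp} and the submultiplicativity of the norm, we may also assume that $\int a\,dm<0$ and $\int b\,dm<0$. Writing vectors as $v+w$ with $v\in E$ and $w\in F$, consider the open cones
\[
\C^s=\{\|w\|<\theta\|v\|\},\qquad \C^u=\{\|v\|<\theta\|w\|\}.
\]
By \eqref{eq.dom}, the maps $Df^{-N}$ and $Df^N$ halve the width of $\C^s$ and $\C^u$, respectively. By continuity and compactness, we can choose $\theta<\frac12$, $r>0$ and a $C^1$-neighborhood $\U_1$ of $f$ so small that every $g\in\U_1$ satisfies:
\begin{enumerate}[label=(U\arabic*)]
\item $Dg^{-N}(\C^s)\subset\C^s$ and $Dg^N(\C^u)\subset\C^u$, and the non-zero vectors of $E_g$ and $F_g$ lie in $\C^s$ and $\C^u$, respectively;
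\item $a+b\circ g^N<0$;
\item if $d(x,y)\leq2r$, then $\|Dg^Nv\|\leq e^{a(x)}\|v\|$ for $v\in\C^s(y)$, and $\|Dg^{-N}v\|\leq e^{b(x)}\|v\|$ for $v\in\C^u(y)$.
\end{enumerate}

An \emph{$s$-disc} is a disc of dimension $\dim E$ tangent to $\C^s$, and a \emph{$u$-disc} is a disc of dimension $\dim F$ tangent to $\C^u$. Let $\rho(D,x)$ be the distance, inside a disc $D$, from $x$ to $\partial D$. We say that $D$ is \emph{large}, with \emph{center} $x$, if $\rho(D,x)>r$. Being a large $s$-disc or $u$-disc is a $C^1$-open condition. After reducing $r$, we may assume that each plaque $\W^E_x$ contains a large $s$-disc centered at $x$, that each $W^s(f^i(p))$ contains a large $s$-disc, and that the same holds for $u$-discs.

Next we fix $\varepsilon>0$ with the following property.
\begin{enumerate}
\item[(C)] A large $s$-disc and a large $u$-disc whose centers $x,y$ satisfy $d(x,y)<2\varepsilon$ meet transversally at an interior point of both.
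\end{enumerate}
To see that $\varepsilon$ exists, use the exponential chart at $x$, with coordinates $E(x)\oplus F(x)$. Short segments in $E(x)$ or $F(x)$ lift to the corresponding disc, starting from its center, with a bounded increase in length, so the lifts do not reach the boundary. Hence for a uniform $t>0$ and small $\varepsilon$, the two discs contain the graphs of $\frac12$-Lipschitz maps $\sigma$ and $\tau$, defined on the closed $t$-balls of $E(x)$ and $F(x)$, with $\sigma(0)=0$ and $\|\tau(0)\|\leq t/2$. The fixed point of the contraction $\tau\circ\sigma$ gives an intersection, which is transverse because the cones are disjoint.

The first step produces large discs in Pesin manifolds.

\begin{lemma}\label{lem.growth}
Let $g\in\U_1\cap\Diff^2_\omega(M)$. There are sets $A^s,A^u$ of positive measure, with $m(A^s\cup A^u)=1$, such that some iterate of $W^s(x)$ contains a large $s$-disc if $x\in A^s$, and some iterate of $W^u(x)$ contains a large $u$-disc if $x\in A^u$.
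\end{lemma}

\begin{proof}
Put $h=g^N$. We consider only points where (P1) and its unstable analogue hold, and where the forward and backward $h$-averages of $a$ and of $b$ exist and agree. Call these averages $\bar a,\bar b$ and set
\[
A^s=\{\bar a<0\},\qquad A^u=\{\bar b<0\}.
\]
Both sets have positive measure, since $\int\bar a\,dm=\int a\,dm<0$ and $\int\bar b\,dm=\int b\,dm<0$. Their union has full measure, since $\bar a+\bar b\leq\max(a+b\circ h)<0$ by (U2).

Let $x\in A^u$. By (U1) and (U3),
\begin{equation}\label{eq.exp}
\limsup_{n\to+\infty}\frac1n\log\|Dh^{-n}|_{F_g(x)}\|\leq\bar b(x)<0 .
\end{equation}
So $F_g(x)\subset T_xW^u(x)$, and $W^u(x)$ contains a small $u$-disc $D$ with $x$ in its interior. By (U1), each $h^n(D)$, $n\geq0$, is a $u$-disc. Put $\rho_n=\rho(h^n(D),h^n(x))$.

If $\rho_n\leq r$, then almost shortest paths in $h^n(D)$ from $h^n(x)$ to the boundary stay within distance $2r$ of $h^n(x)$. Applying $h^{-1}$ to them, (U3) gives $\rho_{n-1}\leq e^{b(h^n(x))}\rho_n$. If $\rho_n\leq r$ held for all $n\geq1$, we would get
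\[
0<\rho_0\leq r\exp\sum_{j=1}^n b(h^j(x))\xrightarrow[n\to\infty]{}0,
\]
which is absurd. So some $h^n(D)$ is large. For $x\in A^s$, exchange $h$ with $h^{-1}$ and $b$ with $a$.
\end{proof}

The second step, where chain-hyperbolicity enters, spreads a large disc over the manifold.

\begin{proposition}\label{prop.spread}
There is a $C^1$-neighborhood $\U\subset\U_1$ of $f$ such that, for every $g\in\U$ and every large $u$-disc $D$:
\begin{enumerate}[label=\upshape(\roman*)]
\item for each $z\in M$, some iterate of $D$ contains a large $u$-disc centered in $B(z,\varepsilon)$;
\item $g^n(D)$ contains a large $u$-disc for all sufficiently large $n$.
\end{enumerate}
The same holds for $s$-discs and $g^{-1}$.
\end{proposition}

\begin{proof}
The manifold $W^s(O(q_s))$ is dense in $M$. By lemma \ref{lem.plaque}, it contains a large $s$-disc centered at each of its points. Choose finitely many of these discs so that the open $\varepsilon$-balls around their centers cover $M$. Approximate them by discs in $W^s(O(p))$, and add one large $s$-disc in each $W^s(f^i(p))$. We obtain a finite family $\D^s$ of large $s$-discs in $W^s(O(p))$, whose centers are $\varepsilon$-dense, with a member in each $W^s(f^i(p))$. Construct $\D^u$ in $W^u(O(p))$ likewise. All these conditions are open. By the stable manifold theorem, for $g$ in a neighborhood $\U$ of $f$ there are such families in the invariant manifolds of the continuation $O(p_g)$ of $O(p)$.

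Let $g\in\U$ and let $D$ be a large $u$-disc. By (C), it meets a member of $\D^s$ transversally, hence it meets some $W^s(g^i(p_g))$ transversally. Let $\Delta\in\D^u$, say $\Delta\subset W^u(g^j(p_g))$. By the inclination lemma, $\Delta$ is a $C^1$-limit of discs in $g^n(D)$, as $n\to+\infty$ with $n\equiv j-i$ modulo the period of $p$. Item (i) follows because the centers of $\D^u$ are $\varepsilon$-dense. Item (ii) follows because every residue $j$ occurs.
\end{proof}

We can now conclude. Fix $g\in\U\cap\Diff^2_\omega(M)$, an integer $k\geq1$ and a continuous function $\phi$. Let $\phi^+$ be the forward average of $\phi$ under $g^k$, and let $\Omega$ be given by lemma \ref{lem.hopf} for $g^k$. After removing a null set, $\Omega$ is $g$-invariant and contained in $A^s\cup A^u$. For $z\in M$, put
\begin{align*}
\Omega^s(z)&=\{x\in\Omega: W^s(x)\text{ contains a large $s$-disc centered in }B(z,\varepsilon)\},\\
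\Omega^u(z)&=\{y\in\Omega: W^u(y)\text{ contains a large $u$-disc centered in }B(z,\varepsilon)\}.
\end{align*}
Both sets are non-empty, by lemma \ref{lem.growth}, proposition \ref{prop.spread}(i) and the invariance of $\Omega$. By (C) and lemma \ref{lem.hopf}, we have $\phi^+(x)=\phi^+(y)$ for all $x\in\Omega^s(z)$ and $y\in\Omega^u(z)$. Hence $\phi^+$ takes a single value $c(z)$ on $\Omega^s(z)\cup\Omega^u(z)$. A point of $\Omega^s(z)$ belongs to $\Omega^s(z')$ for all $z'$ near $z$, so $c$ is locally constant. As $M$ is connected, $c$ is constant.

Let $x\in\Omega\cap A^u$. By lemma \ref{lem.growth} and proposition \ref{prop.spread}(ii), the manifold $W^u(g^n(x))$ contains a large $u$-disc for all large $n$. Take $n$ to be a multiple of $k$. Then $g^n(x)$ lies in some $\Omega^u(z)$, so $\phi^+(x)=\phi^+(g^n(x))=c$. For $x\in\Omega\cap A^s$, argue in the same way with negative $n$. Thus $\phi^+=c$ almost everywhere, and $g^k$ is ergodic for every $k\geq1$.

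In particular $g^N$ is ergodic, so $A^s$ and $A^u$ have full measure. By \eqref{eq.exp} and its analogue for $E_g$, the Lyapunov exponents are almost everywhere positive along $F_g$ and negative along $E_g$. By theorem \ref{thm.bernoulli}, $g$ is Bernoulli. \qed

\section{Proof of theorem B}

Let $X$ be the set where all exponents along $E$ are negative, and $Y$ the set where all exponents along $F$ are positive. Both are $f$-invariant and have positive measure. The uniformly bounded sequences $\frac1n\log\|Df^n|_E\|$ and $\frac1n\log\|Df^{-n}|_F\|$ have negative limits almost everywhere on $X$ and $Y$, respectively. By dominated convergence, for some $\ell\geq1$,
\begin{equation}\label{eq.partial}
\int_X\log\|Df^\ell|_E\|\,dm<0\quad\text{and}\quad\int_Y\log\|Df^{-\ell}|_F\|\,dm<0 .
\end{equation}

In section \ref{sec.A}, hypothesis \eqref{eq.hyp} served only to show that $A^s$ and $A^u$ have positive measure. Choose $N$ and $\delta$ so that $\int_X a\,dm<0$ and $\int_Y b\,dm<0$, and take $g=f$. By invariance, $\int_X\bar a\,dm=\int_X a\,dm<0$ and $\int_Y\bar b\,dm=\int_Y b\,dm<0$. So $A^s$ and $A^u$ again have positive measure, and the argument of section \ref{sec.A} shows that $f$ is ergodic. Then $X$ and $Y$ have full measure, \eqref{eq.partial} becomes \eqref{eq.hyp}, and theorem A applies. \qed

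\begin{thebibliography}{HHTU}

\bibitem[ABV]{ABV} J. F. Alves, C. Bonatti and M. Viana, SRB measures for partially hyperbolic systems whose central direction is mostly expanding, \emph{Invent. Math.} 140 (2000), 351--398.

\bibitem[And]{And} M. Andersson, Stable ergodicity of dominated systems, arXiv:0812.0277.

\bibitem[Ano]{Ano} D. V. Anosov, Geodesic flows on closed Riemannian manifolds of negative curvature, \emph{Trudy Mat. Inst. Steklov} 90 (1967).

\bibitem[BP]{BP} L. Barreira and Ya. Pesin, \emph{Nonuniform Hyperbolicity}, Cambridge University Press, 2007.

\bibitem[BDV]{BDV} C. Bonatti, L. J. D\'iaz and M. Viana, \emph{Dynamics Beyond Uniform Hyperbolicity}, Springer, 2005.

\bibitem[BV]{BV} C. Bonatti and M. Viana, SRB measures for partially hyperbolic systems whose central direction is mostly contracting, \emph{Israel J. Math.} 115 (2000), 157--193.

\bibitem[BDP]{BDP} K. Burns, D. Dolgopyat and Ya. Pesin, Partial hyperbolicity, Lyapunov exponents and stable ergodicity, \emph{J. Stat. Phys.} 108 (2002), 927--942.

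\bibitem[BW]{BW} K. Burns and A. Wilkinson, On the ergodicity of partially hyperbolic systems, \emph{Ann. of Math.} 171 (2010), 451--489.

\bibitem[Cr]{Cr} S. Crovisier, Partial hyperbolicity far from homoclinic bifurcations, \emph{Adv. Math.} 226 (2011), 673--726.

\bibitem[CP]{CP} S. Crovisier and E. R. Pujals, Essential hyperbolicity and homoclinic bifurcations: a dichotomy phenomenon/mechanism for diffeomorphisms, \emph{Invent. Math.} 201 (2015), 385--517.

\bibitem[GPS]{GPS} M. Grayson, C. Pugh and M. Shub, Stably ergodic diffeomorphisms, \emph{Ann. of Math.} 140 (1994), 295--329.

\bibitem[Ho]{Hopf} E. Hopf, Statistik der geod\"atischen Linien in Mannigfaltigkeiten negativer Kr\"ummung, \emph{Ber. Verh. S\"achs. Akad. Wiss. Leipzig} 91 (1939), 261--304.

\bibitem[NOR]{NOR} G. N\'u\~nez, D. Obata and J. Rodriguez Hertz, New examples of stably ergodic diffeomorphisms in dimension 3, arXiv:2004.10844.

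\bibitem[NR]{NR} G. N\'u\~nez and J. Rodriguez Hertz, Minimality and stable Bernoulliness in dimension 3, arXiv:1905.04414.

\bibitem[Ob]{Ob} D. Obata, On the stable ergodicity of diffeomorphisms with dominated splitting, arXiv:1806.03089.

\bibitem[PdM]{PdM} J. Palis and W. de Melo, \emph{Geometric Theory of Dynamical Systems}, Springer, 1982.

\bibitem[Pe]{Pe} Ya. Pesin, Characteristic Lyapunov exponents and smooth ergodic theory, \emph{Russian Math. Surveys} 32 (1977), no. 4, 55--114.

\bibitem[PS]{PS} C. Pugh and M. Shub, Ergodic attractors, \emph{Trans. Amer. Math. Soc.} 312 (1989), 1--54.

\bibitem[HHTU]{HHTU} F. Rodriguez Hertz, M. A. Rodriguez Hertz, A. Tahzibi and R. Ures, New criteria for ergodicity and nonuniform hyperbolicity, \emph{Duke Math. J.} 160 (2011), 599--629.

\bibitem[Ta]{Ta} A. Tahzibi, Stably ergodic diffeomorphisms which are not partially hyperbolic, \emph{Israel J. Math.} 142 (2004), 315--344.

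\end{thebibliography}

\end{document}
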